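\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uc}{\mathrm{uc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\cyc}{\mathrm{cyc}}
\numberwithin{equation}{section}

\begin{document}

\title{An upper bound for the Ulrich complexity of complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest rank of an Ulrich bundle on a smooth complex hypersurface of degree $d$ in $\pP^{n-1}$. For a general hypersurface, the construction of Backelin and Herzog gives rank exponential in $n^{d-1}$. We lower the exponent to $n^{\lceil 2d/3\rceil+1}$. The main step is to show that any form of degree $e$, once multiplied by $2e$ linear forms, factors into square matrices of linear forms whose size is singly exponential in the number of variables.
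\end{abstract}

\maketitle

\section{Introduction}

Writing a polynomial as a product of matrices of linear forms is an old problem, which for quadrics is solved by Clifford algebras. In commutative algebra such factorizations produce the modules introduced by Ulrich \cite{U}. Their geometric counterparts were studied by Eisenbud and Schreyer \cite{ES}; see \cite{Be} for a survey.

\begin{defn}
Let $X\subset\pP^{n-1}$ be a smooth projective variety. A nonzero vector bundle $E$ on $X$ is an \emph{Ulrich bundle} if
\begin{align*}
H^*(X,E(-t))=0\qquad\text{for }1\leq t\leq \dim X.
\end{align*}
The \emph{Ulrich complexity} $\uc(X)$ is the smallest rank of an Ulrich bundle on $X$.
\end{defn}

Ulrich bundles need not exist \cite{An}, but they do exist on hypersurfaces and complete intersections \cite{BH,HUB}. The problem of estimating their smallest rank on a hypersurface was put forward by Bl\"aser, Eisenbud and Schreyer \cite{BES}, who proposed this rank as a measure of the complexity of a polynomial.

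The standard upper bound is expressed through the \emph{Chow rank} $\ch(f)$ of a form $f$, the least number of products of linear forms that add up to $f$. If $X=\{f=0\}\subset\pP^{n-1}$ is smooth of degree $d$, the construction of \cite{BH} gives
\begin{align}\label{eq:BH}
\uc(X)\leq d^{\,\ch(f)-1}.
\end{align}
For fixed $d$ the Chow rank of a general form has order $n^{d-1}$, so the right hand side is exponential in $n^{d-1}$. We know of no bound of smaller order in the literature. In the other direction, a conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts $\uc(X)\geq 2^{\lfloor (n-3)/2\rfloor}$ for $d\geq2$.

In this paper we remove about a third of the exponent $d-1$. By a \emph{root} of a form $f$ of degree $d$ we mean a square matrix $A$ of linear forms with $A^d=f\cdot I$. We begin with a result on forms that have many linear factors. The remaining factor is arbitrary, and its Chow rank plays no role.

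\begin{thm}\label{thm:A}
Let $g$ be a form of degree $e\geq2$ in $n$ variables. Let $h$ be a product of $a\geq 2e$ linear forms, possibly involving further variables. Then $hg$ has a root of size at most $(a+e)\,e^{36en}$.
\end{thm}

For instance, the padded permanent $y^{2m}\,\mathrm{per}_m$ has a root of size $2^{O(m^3\log m)}$, whereas the bound obtained from its Chow rank is doubly exponential in $m$. Our main result, which follows from Theorem \ref{thm:A}, applies to all forms.

\begin{thm}\label{thm:B}
Let $d\geq 6$ and $a=\lceil 2d/3\rceil$. Every form of degree $d$ in $n$ variables has a root of size at most
\begin{align*}
d^{\,13dn\binom{n+a-1}{a}}.
\end{align*}
Consequently there is a constant $C_d$ such that every smooth hypersurface $X\subset\pP^{n-1}$ of degree $d$ satisfies
\begin{align*}
\log\uc(X)\leq C_d\,n^{\lceil 2d/3\rceil+1}.
\end{align*}
\end{thm}

The exponent $\lceil 2d/3\rceil+1$ is smaller than $d-1$ for every $d\geq9$. In these degrees, \eqref{eq:BH} therefore does not give the correct order of $\log\uc(X)$ for a general hypersurface. For special smooth hypersurfaces the gap is much wider.

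\begin{thm}\label{thm:C}
Let $d\geq6$, $e=\lfloor d/3\rfloor$ and $n\geq3$. There are smooth hypersurfaces $X=\{f=0\}\subset\pP^{n-1}$ of degree $d$ with
\begin{align*}
\uc(X)\leq d^{\,13dn}\qquad\text{and}\qquad \ch(f)\geq\frac{1}{dn}\binom{n+e-1}{e}.
\end{align*}
\end{thm}

These results do not determine the order of growth of the Ulrich complexity. We do not know whether it is singly exponential in $n$ for a general hypersurface of fixed degree $d\geq3$, and for $d\leq8$ we do not improve on \eqref{eq:BH}.

Theorem \ref{thm:A} is proved in two steps. We first solve the easier equation $A^e=g\Sigma$, where $\Sigma$ is a constant matrix with $\Sigma^2=0$. By taking tensor powers we can arrange that the rank of $\Sigma$ is exactly one third of its size. This is the Jordan type that occurs at the singular point in a $3\times3$ determinantal representation of the cuspidal cubic $u^3+gu^2=v^3$. Combining the two, we get a module with a linear presentation on the hypersurface
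\begin{align*}
y^{3e}+g\,y^{2e}=z^{3e}.
\end{align*}
This module is free over the ring of the variables other than $z$, and multiplication by $z$ is a root of $y^{3e}+gy^{2e}$.

Let us say a word about earlier work. The addition of roots by means of skew-commuting matrices (Lemma \ref{lem:add}) comes from the theory of generalized Clifford algebras \cite{Ch} and is the basis of \cite{BH,HUB}. The chain of rectangular matrices in Lemma \ref{lem:chain} is an algebraic branching program in the sense of Nisan \cite{N}. Two further ideas are borrowed from complexity theory. Encoding a polynomial in a unipotent matrix is due to Ben-Or and Cleve \cite{BC}, and lowering the cost per copy by computing many copies at once is the theme of Potechin's work on Boolean branching programs \cite{P}.

On the side of lower bounds, Lopez, Raychaudhury and Takahashi \cite{LRT} proved a bound that is linear in the dimension, and divisibility conditions on the rank are obtained in \cite{LT,KT}. The ranks that occur are known only in a few cases, such as quadrics \cite{Be} and intersections of two quadrics \cite{JLM}.

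The plan of the paper is the following. Section 2 collects the standard operations on roots and their relation to Ulrich bundles. In Section 3 we solve the equation $A^e=g\Sigma$. Section 4 turns these solutions into roots and proves Theorem \ref{thm:A}. The final section contains the proofs of Theorems \ref{thm:B} and \ref{thm:C} and a bound for complete intersections.

\subsection*{Notation and conventions}
\begin{itemize}
\item The ground field is $\C$. Hypersurfaces and complete intersections in $\pP^{n-1}$ are assumed to have positive dimension.
\item A \emph{linear matrix} is a matrix whose entries are homogeneous linear forms. A linear matrix from a vector space $W$ to a vector space $W'$ is an expression $\sum x_iA_i$ with $A_i\in\mathrm{Hom}(W,W')$.
\item The \emph{size} of an $s\times s$ matrix is $s$. It is always positive.
\item $J_k$ denotes a $k$-dimensional space with a nilpotent endomorphism having one Jordan block. The tensor product of $(W,\Sigma)$ and $(W',\Sigma')$ is given the endomorphism $\Sigma\otimes1+1\otimes\Sigma'$.
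\end{itemize}

\section{Preliminaries}

\subsection{Operations on roots}
Let $A_1,\ldots,A_d$ be linear matrices on a vector space $W$. We write $\cyc(A_1,\ldots,A_d)$ for the linear matrix on $\bigoplus_{j\in\Z/d}W$ that maps the $j$-th summand to the $(j+1)$-st by $A_j$.

\begin{lem}\label{lem:cyc}
Suppose that $\det A_j\neq0$ for all $j$, and let $B=\cyc(A_1,\ldots,A_d)$. Then $B^d$ is block diagonal, and over the field of rational functions each block is conjugate to $A_d\cdots A_1$. In particular, if $A_d\cdots A_1=f\cdot I$, then $B$ is a root of $f$.
\end{lem}
\begin{proof}
The $j$-th block is $(A_{j-1}\cdots A_1)(A_d\cdots A_j)$. This is the conjugate of $A_d\cdots A_1$ by $A_{j-1}\cdots A_1$.
\end{proof}

Taking $W=\C$, we see that a product of $d$ linear forms has a root of size $d$.

\begin{lem}[see \cite{Ch,BH}]\label{lem:add}
Let $A$ and $B$ be commuting linear matrices on $W$. There are constant $d\times d$ matrices $\sigma,\tau$ such that
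\begin{align*}
(A\otimes\sigma+B\otimes\tau)^d=(A^d+B^d)\otimes I.
\end{align*}
In particular, if two forms of degree $d$ have roots of sizes $s$ and $s'$, then their sum has a root of size $dss'$.
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity. Take a cyclic permutation matrix $\sigma$ and a diagonal matrix $\tau$ with $\sigma^d=\tau^d=I$ and $\tau\sigma=\zeta\sigma\tau$. The two summands then commute up to the factor $\zeta$. The Gaussian binomial coefficients $\binom{d}{j}_\zeta$ vanish for $0<j<d$, which gives the formula. For the last assertion, apply it to $A\otimes I$ and $I\otimes A'$, where $A$ and $A'$ are the two roots.
\end{proof}

\subsection{Roots and Ulrich bundles}
The next statement is well known \cite{HUB}. We include the argument to keep track of the rank.

\begin{prop}\label{prop:ulrich}
Let $X\subset\pP^{n-1}$ be a smooth complete intersection of forms $f_1,\ldots,f_c$ of degrees $d_1,\ldots,d_c$. If each $f_i$ has a root $A_i$ of size $s_i$, then $X$ carries an Ulrich bundle of rank $\prod_i s_i/d_i$.
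\end{prop}
\begin{proof}
Let $S=\C[x_1,\ldots,x_n]$ and let $F_\bullet$ be the tensor product of the complexes $A_i\colon S(-1)^{s_i}\to S^{s_i}$. It is a linear complex of length $c$. Away from the cone over $X$, which has codimension $c$, one of the $A_i$ is invertible and $F_\bullet$ is exact. By the acyclicity lemma, $F_\bullet$ is a resolution of $M=H_0(F_\bullet)$.

The module $M$ is killed by every $f_i$, because $f_i\cdot I=A_i^{d_i}$. It is therefore a maximal Cohen--Macaulay module over the coordinate ring of $X$. As $X$ is smooth, the associated sheaf $E$ is a vector bundle on $X$. The terms of the resolution of $E(-t)$ are sums of $\cO(-t-j)$ with $0\leq j\leq c$, and these have no cohomology for $1\leq t\leq n-1-c$. Hence $E$ is Ulrich. The Hilbert series of $M$ is $(\prod s_i)/(1-t)^{n-c}$, so $\rk(E)\deg X=\prod s_i$.
\end{proof}

\subsection{Chow rank}
We only need the estimate given by counting parameters.

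\begin{lem}\label{lem:chow}
Let $\mathcal{A}$ be an affine subspace of the space of forms of degree $d$ in $n$ variables. A general $f\in\mathcal{A}$ satisfies $\ch(f)\geq\dim\mathcal{A}/(dn)$.
\end{lem}
\begin{proof}
The forms of Chow rank at most $k$ are the image of an affine space of dimension $kdn$. They cannot be dense in $\mathcal{A}$ if $kdn<\dim\mathcal{A}$.
\end{proof}

\section{Roots with a nilpotent coefficient}

Throughout this section and the next, $g\in\C[x_1,\ldots,x_n]$ is a nonzero form of degree $e\geq2$.

\begin{defn}
A \emph{nilpotent root} of $g$ is a triple $(W,A,\Sigma)$. Here $W$ is a finite-dimensional vector space, $A=\sum x_iA_i$ is a linear matrix on $W$, and $\Sigma$ is a nilpotent endomorphism of $W$ that commutes with every $A_i$ and satisfies
\begin{align*}
A^e=g\,\Sigma.
\end{align*}
\end{defn}

We start by factoring $g\cdot I$ into rectangular matrices whose sides differ by a bounded factor.

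\begin{lem}\label{lem:chain}
There are vector spaces $W_0,\ldots,W_e$ with $W_0=W_e$, and linear matrices $M_i$ from $W_{i-1}$ to $W_i$, such that
\begin{align*}
M_e\cdots M_1=g\cdot I.
\end{align*}
Moreover $r=\dim W_0$ satisfies $1\leq r\leq(3e+3)^n$, and $1\leq\dim W_i\leq4r$ for all $i$.
\end{lem}
\begin{proof}
Let $R=\bigoplus R_j=\C[t_1,\ldots,t_n]$ be a polynomial ring in new variables. On $R$ we have two operators that depend linearly on $x$:
\begin{align*}
D=\sum_i x_i\frac{\partial}{\partial t_i},\qquad
G=\text{multiplication by }\sum_i x_i\frac{\partial g}{\partial t_i}(t).
\end{align*}
They have degrees $-1$ and $e-1$. The commutator of $D$ with multiplication by a polynomial $p$ is multiplication by $Dp$. Hence $\mathrm{ad}(D)^{e-1}(G)$ is multiplication by $D^e(g(t))=e!\,g(x)$. Expanding the iterated commutator, we obtain
\begin{align}\label{eq:comm}
g(x)\cdot I=\sum_{i=1}^{e}c_i\,D^{e-i}GD^{i-1},\qquad c_i=\frac{(-1)^{i-1}}{e!}\binom{e-1}{i-1}.
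\end{align}

Put $L=ne$. Let $W_0=W_e=R_L$, and let $W_i=R_{L-i}\oplus R_{L+e-i}$ for $0<i<e$. Define
\begin{align*}
M_1=\begin{pmatrix}D\\ c_1G\end{pmatrix},\qquad
M_i=\begin{pmatrix}D&0\\ c_iG&D\end{pmatrix}\quad(1<i<e),\qquad
M_e=\begin{pmatrix}c_eG& D\end{pmatrix}.
\end{align*}
Their product is the right hand side of \eqref{eq:comm}, restricted to $R_L$.

It remains to estimate the dimensions. We have
\begin{align*}
r=\binom{ne+n-1}{n-1}\leq\binom{n(e+1)}{n}\leq(3e+3)^n.
\end{align*}
For $j\geq L$ the ratio $\dim R_{j+1}/\dim R_j=1+(n-1)/(j+1)$ is at most $1+1/e$. Thus $\dim R_{L+e-i}\leq(1+1/e)^e\,r\leq3r$. Since $\dim R_{L-i}\leq r$, we get $\dim W_i\leq4r$.
\end{proof}

\begin{cor}\label{cor:first}
With $r$ as above, $g$ has a nilpotent root $(W,A,\Sigma)$ such that
\begin{align*}
(W,\Sigma)\simeq J_2^{\oplus r}\oplus J_1^{\oplus b},\qquad 0<b\leq4(e-1)r.
\end{align*}
\end{cor}
\begin{proof}
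Let $W=W_0\oplus\cdots\oplus W_e$. Let $A$ act by $M_{i+1}$ on $W_i$ for $i<e$ and by zero on $W_e$. Let $\Sigma$ be the identity map from $W_0$ to $W_e$, extended by zero to the other summands. Then $A^e=g\Sigma$ and $A\Sigma=\Sigma A=0$.
\end{proof}

In this nilpotent root the blocks $J_1$ outnumber the blocks $J_2$. Tensor powers reverse the inequality.

\begin{lem}\label{lem:tensor}
If $(W,A,\Sigma)$ and $(W',A',\Sigma')$ are nilpotent roots of $g$, then $g$ has a nilpotent root on $W\otimes W'\otimes\C^e$ with nilpotent endomorphism $(\Sigma\otimes1+1\otimes\Sigma')\otimes1$.
\end{lem}
\begin{proof}
Take $A\otimes1\otimes\sigma+1\otimes A'\otimes\tau$, with $\sigma,\tau$ as in Lemma \ref{lem:add} for $d=e$. Its $e$-th power is $g$ times the given endomorphism, and it commutes with that endomorphism.
\end{proof}

\begin{prop}\label{prop:third}
The form $g$ has a nilpotent root $(W,A,\Sigma)$ with
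\begin{align*}
\Sigma^2=0,\qquad \dim W=3\,\rk(\Sigma),\qquad 0<\dim W\leq 3\,e^{32en}.
\end{align*}
\end{prop}
\begin{proof}
For a space $V$ with a nilpotent endomorphism, let $\delta(V)$ be the number of Jordan blocks of size at least $2$ minus the number of blocks of size $1$. It is additive in direct sums. Recall the Clebsch--Gordan rule $J_2\otimes J_k\simeq J_{k+1}\oplus J_{k-1}$. It shows that $J_2^{\otimes m}$ has only blocks of even size when $m$ is odd. It also shows that $\delta(J_2\otimes J_k)\geq0$ when $k$ is even. Hence
\begin{align*}
\delta(J_1)=-1,\qquad\delta(J_2)=1,\qquad\delta(J_2^{\otimes m})\geq0\quad\text{for all }m\geq1.
\end{align*}

Put $\ell=4e$, and combine $\ell$ copies of the nilpotent root of Corollary \ref{cor:first} by Lemma \ref{lem:tensor}. We obtain a nilpotent root $(W',A',\Sigma')$ in which $(W',\Sigma')$ is a sum of $e^{\ell-1}$ copies of
\begin{align*}
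(J_2^{\oplus r}\oplus J_1^{\oplus b})^{\otimes\ell}\simeq\bigoplus_{m=0}^{\ell}\bigl(J_2^{\otimes m}\bigr)^{\oplus\binom{\ell}{m}r^mb^{\ell-m}}.
\end{align*}
Keeping only the terms $m=0$ and $m=1$, we find
\begin{align*}
\delta(W')\geq e^{\ell-1}b^{\ell-1}(\ell r-b)>0.
\end{align*}

The subspace $\Sigma'^2W'$ is preserved by the coefficients of $A'$, since they commute with $\Sigma'$. So $W'/\Sigma'^2W'$ is again a nilpotent root of $g$. In the quotient every block of size at least $2$ becomes $J_2$, and the blocks $J_1$ are unchanged. The quotient therefore has type $J_2^{\oplus p}\oplus J_1^{\oplus q}$ with $p>q$. We add $p-q$ one-dimensional summands on which both the linear matrix and the endomorphism vanish. The result is a nilpotent root $(W,A,\Sigma)$ of type $(J_2\oplus J_1)^{\oplus p}$.

Finally, the space in Corollary \ref{cor:first} has dimension at most $4er$. Since $e\geq2$, both $4e^2$ and $3e+3$ are at most $e^4$. Hence
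\begin{align*}
p\leq\dim W'\leq(4e^2r)^{4e}\leq e^{16e(n+1)}\leq e^{32en},
\end{align*}
and $\dim W=3p$.
\end{proof}

\section{Roots of padded forms}

We now get rid of the nilpotent coefficient, at the price of an extra variable.

\begin{prop}\label{prop:cusp}
Let $(W,A,\Sigma)$ be a nilpotent root of $g$ with $\Sigma^2=0$ and $\dim W=3\,\rk(\Sigma)>0$. Let $y$ be a new variable. Then $y^{3e}+g\,y^{2e}$ has a root of size $s=e\dim W$.
\end{prop}
\begin{proof}
By the hypothesis on $\Sigma$, we can write $W=\C^3\otimes\C^p$ in such a way that $\Sigma$ is the first of the following two matrices. The second one defines $P$:
\begin{align*}
\Sigma=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}\otimes I,\qquad
P=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}\otimes I.
\end{align*}
Let $z$ be one more variable and let $\zeta$ be a primitive $e$-th root of unity. The linear matrices $T_j=zI-\zeta^jA$ have nonzero determinant, and
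\begin{align*}
T_e\cdots T_1=z^eI-A^e=z^eI-g\Sigma.
\end{align*}
Therefore
\begin{align*}
\Lambda:=PT_e\cdots T_1=\begin{pmatrix}-g&0&z^e\\ z^e&0&0\\0&z^e&0\end{pmatrix}\otimes I.
\end{align*}
The $3\times3$ matrix on the right has characteristic polynomial $u^3+gu^2-z^{3e}$. By the Cayley--Hamilton theorem, $\Lambda^3+g\Lambda^2=z^{3e}I$.

Now consider the linear matrix
\begin{align*}
B=\cyc(T_1,\ldots,T_{e-1},PT_e)
\end{align*}
of size $s$ in the variables $x,z$. By Lemma \ref{lem:cyc}, each diagonal block of $B^e$ is conjugate to $\Lambda$ over $\C(x,z)$. Each block thus satisfies the same equation as $\Lambda$, and we get
\begin{align}\label{eq:B}
B^{3e}+g\,B^{2e}=z^{3e}I.
\end{align}

Let $M$ be the cokernel of $yI-B$ on $\C[x,y,z]^s$. As a $\C[x,z]$-module, $M$ is free of rank $s$, and $y$ acts on it by the matrix $B$. So \eqref{eq:B} says that $M$ is killed by
\begin{align*}
\Gamma=y^{3e}+g\,y^{2e}-z^{3e}.
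\end{align*}

We next exchange the roles of $y$ and $z$. Write $B=B_0+zB_1$, where $B_0$ is linear in $x$ alone. The constant matrix $B_1$ permutes the $e$ summands cyclically, through the maps $I,\ldots,I,P$, so it is invertible. Put
\begin{align*}
Z=B_1^{-1}(yI-B_0).
\end{align*}
This is a linear matrix in $x,y$, and $yI-B=-B_1(zI-Z)$. Hence $M$ is isomorphic to $\coker(zI-Z)$, which is the free $\C[x,y]$-module of rank $s$ with $z$ acting by $Z$. Since $\Gamma$ kills this module,
\begin{align*}
Z^{3e}=(y^{3e}+g\,y^{2e})\,I.
\end{align*}
Thus $Z$ is the required root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $hg\neq0$. Let $W$ be as in Proposition \ref{prop:third}. By Proposition \ref{prop:cusp}, the form $y^{3e}+gy^{2e}$ has a root of size $e\dim W$. The form $-y^{3e}$ has a root of size $1$. Adding the two by Lemma \ref{lem:add}, we obtain a linear matrix $V_0+yV_1$ of size $3e^2\dim W$, with $V_0$ linear in $x$ and $V_1$ constant, such that
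\begin{align}\label{eq:V}
(V_0+yV_1)^{3e}=g\,y^{2e}\cdot I.
\end{align}

Write $h=l_1\cdots l_a$, and let $Y$ be a root of $l_1\cdots l_{2e}$ of size $2e$. The matrix $I\otimes Y$ commutes with $V_0\otimes I$ and $V_1\otimes I$, so we may substitute it for $y$ in \eqref{eq:V}. The linear matrix $V=V_0\otimes I+V_1\otimes Y$ then satisfies
\begin{align*}
V^{3e}=l_1\cdots l_{2e}\,g\cdot I.
\end{align*}
Hence $hg\cdot I$ is the product of $3e$ copies of $V$ and the $a-2e$ scalar matrices $l_{2e+1}I,\ldots,l_aI$. Lemma \ref{lem:cyc} turns this factorization into a root of $hg$ of size
\begin{align*}
(a+e)\cdot2e\cdot3e^2\dim W\leq(a+e)\cdot18e^3\cdot e^{32en}\leq(a+e)\,e^{36en}.
\end{align*}
In the last step we used $18e^3\leq e^8\leq e^{4en}$.
\end{proof}

\section{Ulrich complexity of hypersurfaces}

In this section $d\geq6$, $e=\lfloor d/3\rfloor$ and $a=d-e=\lceil 2d/3\rceil$. Then $e\geq2$ and $a\geq2e$. By Theorem \ref{thm:A}, the product of a monomial of degree $a$ and any form of degree $e$ in $n$ variables has a root of size at most
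\begin{align}\label{eq:term}
d\,e^{36en}\leq d^{\,12dn+1}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $m=\binom{n+a-1}{a}$ be the number of monomials of degree $a$. Any form of degree $d$ can be written as
\begin{align*}
f=\sum_{|\alpha|=a}x^\alpha g_\alpha
\end{align*}
with forms $g_\alpha$ of degree $e$. Each of the $m$ summands has a root whose size is bounded by \eqref{eq:term}. Applying Lemma \ref{lem:add} $m-1$ times, we get a root of $f$ of size at most
\begin{align*}
d^{\,m-1}\cdot d^{\,(12dn+1)m}\leq d^{\,13dnm}.
\end{align*}
Since $m\leq n^a$, Proposition \ref{prop:ulrich} gives the bound on $\uc(X)$ with $C_d=13d\log d$.
\end{proof}

\begin{cor}
Let $X\subset\pP^{n-1}$ be a smooth complete intersection of hypersurfaces of degrees $d_1,\ldots,d_c\geq6$. Then
\begin{align*}
\log\uc(X)\leq13\sum_{i=1}^c d_i\log d_i\cdot n^{\lceil2d_i/3\rceil+1}.
\end{align*}
\end{cor}
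\begin{proof}
Apply Theorem \ref{thm:B} to each equation of $X$ and use Proposition \ref{prop:ulrich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider the affine space of forms
\begin{align*}
f=x_1^d+\cdots+x_n^d+x_1^a\,g,
\end{align*}
where $g$ runs over all forms of degree $e$. Its dimension is $\binom{n+e-1}{e}$. It contains the Fermat form, so its general member defines a smooth hypersurface $X$. The lower bound on the Chow rank of a general member is Lemma \ref{lem:chow}.

Each $x_i^d$ has a root of size $1$. By \eqref{eq:term} and $n$ applications of Lemma \ref{lem:add}, every member has a root of size at most $d^{\,12dn+1+n}\leq d^{\,13dn}$. Proposition \ref{prop:ulrich} now bounds $\uc(X)$.
\end{proof}

\begin{rem}
A better decomposition of $f$ would not lower the exponent in Theorem \ref{thm:B}. A product of $a$ linear forms and a form of degree $e$ depends on $O(n^e)$ parameters, so a general $f$ needs on the order of $n^a$ such summands. To go further along these lines one has to improve Theorem \ref{thm:A}. If a singly exponential bound held there with only one linear factor, the decomposition $f=\sum x_ig_i$ would give $\log\uc(X)=O(n^2)$ in every fixed degree. We have not been able to prove this.
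\end{rem}

\end{document}
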